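\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of partial regularity\\ for a class of discontinuous Lagrangians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider action functionals whose potential depends on the slope of the opposite squared distance from a finite subset of $\mathbb{R}^{d}$, as in the discrete Monge-Amp\`ere gravitational model. R.~Colombo proved that their local minimizers are $C^{1,1}$ away from finitely many shock times. We give a short, self-contained proof, in which all the shocks are counted at once by comparing the minimizer with its image under the resolvent map. The comparison also gives an explicit bound on their number.
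\end{abstract}

\tableofcontents

\section{Introduction}

The discrete Monge-Amp\`ere gravitational model is a system of particles coupled through an optimal matching problem. In the variational form given to it by Ambrosio, Baradat and Brenier \cite{ABBmag}, it leads to functionals of the type
\begin{equation}\label{action}
I(\gamma)=\int_{0}^{\delta}|\dot\gamma|^{2}+h\big(|\nabla f|^{2}(\gamma)\big),\qquad f:=-\frac{\dist_{K}^{2}}{2}.
\end{equation}
Here $K\subset\mathbb{R}^{d}$ is finite, the function $h$ is $C^{1}$ and strictly increasing ($h=\id$ in the model), and $\nabla f(x)$ is the subgradient of least norm. One has $\nabla f(x)=\eta(x)-x$, where the map $\eta$ is constant on each Voronoi cell of $K$. The potential is therefore discontinuous, and the velocity of a minimizer may jump. A time near which the Voronoi cell of $\gamma$ is not constant is called a shock, and the shock is nondegenerate if $\eta(\gamma)$ is not constant near it either. The main difficulty is to show that nondegenerate shocks do not accumulate.

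For particles on a line this was done in \cite[Theorem 13]{ABBmag}. The general case is due to Colombo \cite{Col}, whose proof is the only one known to us. It argues by contradiction at an accumulation time, with three families of competitors. The first shows that the curve must alternate between two regions of equally low potential. The second gives a quadratic bound on the transit times. The third, built with an estimate for the distance from an intersection of polytopes, lowers the action by a detour along the common boundary of the two regions.

We replace this analysis with one global comparison. Let $J_{\tau}=(\id+\tau\partial f)^{-1}$ be the resolvent of $f$. Passing from $\gamma$ to $J_{\tau}\circ\gamma$ and restoring the endpoints costs at most $C\tau$, however many shocks there are. On the other hand, each time $\gamma$ leaves a region of low potential, the new curve keeps the low potential for an additional time of order $\tau$, and so saves at least $c\tau$. For a minimizer there can be at most $C/c$ such times.

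The competitor and the bound on its cost come from \cite{ABBgamma}, where they serve, for $h=\id$, to construct recovery sequences; see also \cite{MTV} for perturbations by the gradient flow. To measure the saving we use the function $\rho=\dist_{K}^{2}-|\nabla f|^{2}$, which is familiar from the theory of the medial axis \cite{Lie,CL}. In particular, Lieutier \cite{Lie} showed that it is upper semicontinuous and nondecreasing along the generalized gradient flow of $\dist_{K}$. Our contribution is to count the shocks with these tools, through the inequality
\[
\rho(J_{\tau}(x))\ge\rho(z)-\frac{|x-z|^{2}}{\tau^{2}}\qquad\text{for all }x,z\in\mathbb{R}^{d}.
\]
For the regularity between shocks we keep the variations used in \cite{Col}, but dispense with the analysis of tangent cones made there.

The paper is organized as follows. Section \ref{secframe} fixes the notation and recalls why minimizers are Lipschitz. In subsection \ref{subsecdiscrete} we describe $\rho$ and define shocks and balanced sets. In subsection \ref{subsecreg} we prove Theorem \ref{main} and Corollary \ref{smooth}, which may be summarized in this way.

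\begin{thm*}[Partial regularity]
The following holds for every local minimizer $\gamma$ of $I$ with fixed endpoints.
\begin{itemize}
\item[i)] The nondegenerate shocks of $\gamma$ cut $[0,\delta]$ into finitely many closed intervals, on each of which $\gamma$ is $C^{1,1}$.
\item[ii)] If $K$ is balanced and $h$ is $C^{\infty}$, there are no other shocks, and $\gamma$ is $C^{\infty}$ on each of these intervals.
\end{itemize}
\end{thm*}

\noindent We recover \cite[Theorem 3.15 and Corollary 3.16]{Col} in full, including the estimate on $\ddot\gamma$ and the equation of motion, and no result of that paper is assumed. In addition we obtain the explicit bound (\ref{count}) on the number of nondegenerate shocks.

\section{General framework}\label{secframe}

Throughout, $K\subset\mathbb{R}^{d}$ is finite and nonempty, $\delta>0$, and $h:[0,+\infty)\to[0,+\infty)$ is strictly increasing and of class $C^{1}$.

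\paragraph{The extended gradient.}
Let $\opt(x)$ be the set of points of $K$ nearest to $x$. These are the points attaining the maximum in the convex function
\[
g(x):=\max_{p\in K}\Big(x\cdot p-\frac{|p|^{2}}{2}\Big)=f(x)+\frac{|x|^{2}}{2}.
\]
Since $K$ is finite,
\begin{equation}\label{optusc}
\opt(y)\subseteq\opt(x)\qquad\text{for all $y$ in a neighborhood of $x$.}
\end{equation}
Hence $g(x+v)=g(x)+\max_{p\in\opt(x)}p\cdot v$ for small $v$, and so $\partial g(x)=\conv(\opt(x))$. Let $\eta(x)$ be the point of $\partial g(x)$ nearest to $x$. The \textit{extended gradient} of $f$, that is, the element of least norm of $\partial f(x)=\partial g(x)-x$, is then
\[
\nabla f(x)=\eta(x)-x.
\]
In particular $|\nabla f|\le\dist_{K}$. We will also use the monotonicity of the subdifferential of a convex function:
\begin{equation}\label{monotone}
(q-q')\cdot(y-y')\ge0\qquad\text{for }q\in\partial g(y),\ q'\in\partial g(y').
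\end{equation}

\paragraph{Local minimizers.}
The function $|\nabla f|$ is lower semicontinuous (see Proposition \ref{variance}), so (\ref{action}) is defined for every absolutely continuous $\gamma:[0,\delta]\to\mathbb{R}^{d}$. We call $\gamma$ a \textit{local minimizer} if $I(\gamma)\le I(\tilde\gamma)$ for all absolutely continuous $\tilde\gamma$ that have the same endpoints and are close enough to $\gamma$ in the uniform norm. Comparison with a polygonal curve shows that $I(\gamma)<+\infty$. The next fact is the classical consequence of the Du Bois-Reymond equation (see \cite{AAB}).

\begin{lem}[Lipschitz bound]\label{lipschitz}
Let $\gamma$ be a local minimizer, and let $R,L>0$ satisfy
\begin{equation}\label{RL}
R\ge\dist_{K}(\gamma(0))+\sqrt{\delta I(\gamma)},\qquad L^{2}\ge\frac{I(\gamma)}{\delta}+h(R^{2}).
\end{equation}
Then $\dist_{K}(\gamma)\le R$ on $[0,\delta]$, and $\gamma$ is $L$-Lipschitz.
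\end{lem}

\begin{proof}
The first bound follows from the Cauchy-Schwarz inequality. Thus $w:=h(|\nabla f|^{2}(\gamma))$ satisfies $0\le w\le h(R^{2})$. For $\varphi\in C^{\infty}_{c}((0,\delta))$ and $|\epsilon|$ small, a change of variables gives
\[
I\big(\gamma\circ(\id+\epsilon\varphi)^{-1}\big)=\int_{0}^{\delta}\frac{|\dot\gamma|^{2}}{1+\epsilon\dot\varphi}+(1+\epsilon\dot\varphi)w .
\]
The derivative at $\epsilon=0$ vanishes, that is, $\int_{0}^{\delta}(|\dot\gamma|^{2}-w)\dot\varphi=0$. So $|\dot\gamma|^{2}-w$ is a.e.\ equal to its mean value, which is at most $I(\gamma)/\delta$.
\end{proof}

\section{Shocks for the opposite squared distance function}

\subsection{The discrete structure}\label{subsecdiscrete}

\paragraph{The discontinuous part of the potential.}
Define $\rho:\mathbb{R}^{d}\to[0,+\infty)$ by
\begin{equation}\label{split}
|\nabla f|^{2}=\dist_{K}^{2}-\rho .
\end{equation}
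Everything we need to know about $\rho$ follows from writing it as a variance.

\begin{prop}[Properties of $\rho$]\label{variance}
\leavevmode
\begin{itemize}
\item[i)] Both $\rho(x)$ and $\eta(x)$ are determined by $\opt(x)$. In particular, $\rho$ takes finitely many values.
\item[ii)] For all $y$ in a neighborhood of $x$ we have $\rho(y)\le\rho(x)$, with equality only if $\eta(y)=\eta(x)$.
\item[iii)] If $q\in\partial g(y)$, then $\rho(y)\ge\dist_{K}^{2}(z)-|q-z|^{2}$ for every $z\in\mathbb{R}^{d}$.
\end{itemize}
\end{prop}

\begin{proof}
For a probability measure $\lambda$ on $K$, set $b_{\lambda}:=\sum_{p}\lambda_{p}\,p$ and $\Var(\lambda):=\sum_{p}\lambda_{p}|p-b_{\lambda}|^{2}$. For every $x\in\mathbb{R}^{d}$,
\begin{equation}\label{huygens}
\Var(\lambda)=\sum_{p\in K}\lambda_{p}|p-x|^{2}-|b_{\lambda}-x|^{2}\ge\dist_{K}^{2}(x)-|b_{\lambda}-x|^{2},
\end{equation}
with equality if $\lambda$ is concentrated on $\opt(x)$. The barycenters of such measures fill $\partial g(x)$, where the distance from $x$ is minimized only at $\eta(x)$. Therefore
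\begin{equation}\label{maxvar}
\rho(x)=\max\left\{\Var(\lambda):\lambda\text{ is concentrated on }\opt(x)\right\},
\end{equation}
and every maximizer has barycenter $\eta(x)$. This gives i).

For $y$ near $x$, (\ref{optusc}) and (\ref{maxvar}) give $\rho(y)\le\rho(x)$. If equality holds, a maximizer for $y$ is also a maximizer for $x$, so its barycenter is both $\eta(y)$ and $\eta(x)$. This gives ii).

For iii), write $q=b_{\lambda}$ with $\lambda$ concentrated on $\opt(y)$. Then $\rho(y)\ge\Var(\lambda)$, and we apply (\ref{huygens}) at the point $z$.
\end{proof}

\paragraph{Voronoi cells, potential zones and shock times.}
We use the terminology of \cite{Col}. The \textit{Voronoi cells} are the nonempty sets $V_{H}:=\{x:\opt(x)=H\}$ with $H\subseteq K$, and the \textit{potential zones} are the nonempty level sets of $\eta$. By Proposition \ref{variance}, each zone is a union of cells. The set $K$ is \textit{balanced} if each zone is a single cell.

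Given a cell $V_{H}$, let $A_{H}$ be the affine hull of $H$, and let $B_{H}\supseteq V_{H}$ be the set of points equidistant from all the points of $H$. The latter is described by the equations $2x\cdot(p-p')=|p|^{2}-|p'|^{2}$ for $p,p'\in H$. So $A_{H}$ and $B_{H}$ are orthogonal affine spaces of complementary dimensions, and they meet at one point $p_{H}$. By (\ref{optusc}), $V_{H}$ is relatively open in $B_{H}$.

For a curve $\gamma$, the set $S(\gamma)$ of \textit{shocks} consists of the times $t\in[0,\delta]$ such that $\opt(\gamma)$ is constant on no neighborhood of $t$ in $[0,\delta]$. The set $NDS(\gamma)$ of \textit{nondegenerate shocks} is defined in the same way, with $\eta(\gamma)$ in place of $\opt(\gamma)$. The two sets agree if $K$ is balanced. By connectedness, $\eta(\gamma)$ is constant on every interval disjoint from $NDS(\gamma)$, and $\opt(\gamma)$ is constant on every interval disjoint from $S(\gamma)$.

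\subsection{Regularity results}\label{subsecreg}

\begin{thm}[Piecewise $C^{1,1}$ regularity]\label{main}
For every local minimizer $\gamma$ of $I$:
\begin{itemize}
\item[i)] $NDS(\gamma)$ is finite. Its cardinality is bounded by a constant that depends only on $K$, $h$, $\delta$ and on upper bounds for $\dist_{K}(\gamma(0))$ and $I(\gamma)$.
\item[ii)] If $(s,t)\subset[0,\delta]$ is disjoint from $NDS(\gamma)$, and $\bar\eta$ is the value of $\eta(\gamma)$ on it, then $\gamma\in C^{1,1}([s,t])$ and
\begin{equation}\label{acceleration}
|\ddot\gamma|\le h'(|\gamma-\bar\eta|^{2})\,|\gamma-\bar\eta|\qquad\text{a.e.\ in }(s,t).
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}[Piecewise smoothness]\label{smooth}
Assume also that $K$ is balanced and that $h$ is $C^{\infty}$. For every local minimizer $\gamma$ of $I$:
\begin{itemize}
\item[i)] $S(\gamma)$ is finite, with the same bound.
\item[ii)] If $(s,t)\subset[0,\delta]$ is disjoint from $S(\gamma)$, and $H$, $\bar\eta$ are the values of $\opt(\gamma)$, $\eta(\gamma)$ on it, then $\gamma\in C^{\infty}([s,t])$ and
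\begin{equation}\label{ode}
\ddot\gamma=h'(|\gamma-\bar\eta|^{2})\,(\gamma-p_{H})\qquad\text{in }(s,t).
\end{equation}
\end{itemize}
\end{cor}

The mechanism behind the finiteness can be seen for $K=\{-1,1\}\subset\mathbb{R}$. There $\rho(0)=1$ and $\rho=0$ elsewhere, so the potential drops at the origin. The resolvent $J_{\tau}$ sends the whole interval $[-\tau,\tau]$ to $0$. Hence, whenever an $L$-Lipschitz curve leaves the origin, its image under $J_{\tau}$ stays there for a further time at least $\tau/L$. The first lemma below extends this observation to every $K$. The second one is point ii) of Theorem \ref{main}.

\paragraph{Two lemmas.}
For $\tau\in(0,1/2]$ and $x\in\mathbb{R}^{d}$, the function
\[
y\longmapsto f(y)+\frac{|y-x|^{2}}{2\tau}=g(y)+\frac{(1-\tau)|y|^{2}-2x\cdot y+|x|^{2}}{2\tau}
\]
is strictly convex and coercive. Its unique minimizer $y=:J_{\tau}(x)$ satisfies
\begin{equation}\label{resolvent}
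x=(1-\tau)y+\tau q\qquad\text{for some }q\in\partial g(y).
\end{equation}
Points i) and ii) below are standard. Point iii) is a version for $\rho$ of the known facts that $(x-J_{\tau}(x))/\tau$ controls the slope at $J_{\tau}(x)$ and has Lipschitz constant of order $1/\tau$ (see \cite[Theorem 2.1]{ABBgamma}).

\begin{lem}[The resolvent spreads the large values of $\rho$]\label{spread}
Let $\tau\in(0,1/2]$ and $x,z\in\mathbb{R}^{d}$. Then
\begin{itemize}
\item[i)] $J_{\tau}$ is $(1+2\tau)$-Lipschitz;
\item[ii)] $|J_{\tau}(x)-x|\le2\tau\dist_{K}(x)$;
\item[iii)] $\rho(J_{\tau}(x))\ge\rho(z)-|x-z|^{2}/\tau^{2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y$ and $q$ be as in (\ref{resolvent}). If $y'=J_{\tau}(x')$, then (\ref{resolvent}) and (\ref{monotone}) give $(x-x')\cdot(y-y')\ge(1-\tau)|y-y'|^{2}$. Since $(1-\tau)^{-1}\le1+2\tau$, point i) follows.

Set $u:=(x-z)/\tau$ and $v:=q-\eta(z)$. By (\ref{monotone}) and (\ref{resolvent}),
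\[
0\le(1-\tau)\,v\cdot(y-z)=\tau\,v\cdot\big(u-(q-z)\big).
\]
Consequently
\begin{equation}\label{key}
|q-z|^{2}-|\eta(z)-z|^{2}=2v\cdot(q-z)-|v|^{2}\le2v\cdot u-|v|^{2}\le|u|^{2}.
\end{equation}
For $z=x$ this gives $|q-x|\le|\nabla f|(x)\le\dist_{K}(x)$, and ii) follows because $y-x=\frac{\tau}{1-\tau}(x-q)$. For general $z$, point iii) of Proposition \ref{variance} and (\ref{key}) give
\[
\rho(y)\ge\dist_{K}^{2}(z)-|q-z|^{2}\ge\dist_{K}^{2}(z)-|\eta(z)-z|^{2}-|u|^{2}=\rho(z)-|u|^{2}.\qedhere
\]
\end{proof}

The projected variation in the next proof is that of \cite[Lemma 3.18]{Col}.

\begin{lem}[Regularity while $\eta(\gamma)$ is constant]\label{zone}
If $\gamma$ is a local minimizer and $\eta(\gamma)=\bar\eta$ on $(s,t)$, then $\gamma\in C^{1,1}([s,t])$ and (\ref{acceleration}) holds.
\end{lem}

\begin{proof}
The set $P:=\{x:\bar\eta\in\partial g(x)\}$ consists of the minimizers of the convex function $g(x)-\bar\eta\cdot x$. It is thus closed and convex, and it contains $\gamma([s,t])$. Put $\Psi(x):=h(|x-\bar\eta|^{2})$. By the definition of $\eta$ we have $h(|\nabla f|^{2})\le\Psi$ on $P$, with equality on $\gamma((s,t))$.

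Let $\pi$ be the projection on $P$. For $\varphi\in C^{\infty}_{c}((s,t);\mathbb{R}^{d})$ and $\epsilon>0$, let $\gamma_{\epsilon}$ be equal to $\pi(\gamma+\epsilon\varphi)$ on $[s,t]$ and to $\gamma$ elsewhere. Since $\pi$ is $1$-Lipschitz and fixes the points of $P$,
\[
|\dot\gamma_{\epsilon}|\le|\dot\gamma+\epsilon\dot\varphi|\quad\text{a.e.},\qquad|\gamma_{\epsilon}-\gamma|\le\epsilon|\varphi|.
\]
As $\Psi$ is $C^{1}$, for $\epsilon\to0^{+}$ we get
\[
0\le I(\gamma_{\epsilon})-I(\gamma)\le\epsilon\int_{s}^{t}\Big(2\dot\gamma\cdot\dot\varphi+|\nabla\Psi(\gamma)|\,|\varphi|\Big)+o(\epsilon).
\]
Applying this to $\pm\varphi$ yields $\big|\int_{s}^{t}\dot\gamma\cdot\dot\varphi\big|\le\frac12\int_{s}^{t}|\nabla\Psi(\gamma)|\,|\varphi|$. By duality, the distribution $\ddot\gamma$ belongs to $L^{\infty}((s,t);\mathbb{R}^{d})$, and $|\ddot\gamma|\le\frac12|\nabla\Psi(\gamma)|$ a.e. This is (\ref{acceleration}).
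\end{proof}

\paragraph{Proof of the regularity results.}
It remains to count the shocks and to treat the balanced case.

\begin{proof}[Proof of Theorem \ref{main}]
Point ii) is Lemma \ref{zone}, so we prove i). Fix $R$ and $L$ as in (\ref{RL}). Let $m$ be the number of values of $\rho$, and choose $\beta>0$ such that distinct values differ by at least $\beta$. Set
\[
\Lambda:=\max_{[0,4R^{2}]}h',\qquad\omega:=\min_{\sigma\in[0,4R^{2}]}\big(h(\sigma+\beta)-h(\sigma)\big).
\]
We have $\omega>0$, because $h$ is continuous and strictly increasing.

\medskip
\noindent\textbf{\underline{Step 1}}. (Reduction to counting intervals).

\noindent For each value $r$ of $\rho$, let
\[
U_{r}:=\{t\in[0,\delta]:\rho(\gamma(t))<r\}.
\]
By point ii) of Proposition \ref{variance}, $U_{r}$ is open in $[0,\delta]$, and every $t\in NDS(\gamma)$ belongs to $\overline{U_{r}}\setminus U_{r}$ for $r=\rho(\gamma(t))$. It is therefore enough to bound the number of connected components of each $U_{r}$.

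Fix $r$. At most one component of $U_{r}$ has left endpoint $0$. Take any finite number $n$ of the others, and call their left endpoints $a_{1},\dots,a_{n}\in(0,\delta)$. These points lie outside $U_{r}$, so $\rho(\gamma(a_{i}))\ge r$. We will bound $n$.

\medskip
\noindent\textbf{\underline{Step 2}}. (The competitor).

\noindent Let $0<\tau<\min\{1/2,\delta/2\}$ be so small that each interval
\[
E_{i}:=\big(a_{i},\,a_{i}+\tau\sqrt{\beta}/L\big)
\]
is contained in the corresponding component and in $[\tau,\delta-\tau]$. The $E_{i}$ are disjoint, so their union $E$ has measure $n\tau\sqrt{\beta}/L$. Define
\[
\gamma_{\tau}:=(1-\chi)\,\gamma+\chi\,J_{\tau}(\gamma),\qquad\chi(t):=\min\Big\{1,\frac{t}{\tau},\frac{\delta-t}{\tau}\Big\}.
\]
This Lipschitz curve has the same endpoints as $\gamma$, and equals $J_{\tau}(\gamma)$ on $[\tau,\delta-\tau]$. By point ii) of Lemma \ref{spread},
\begin{equation}\label{close}
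|\gamma_{\tau}-\gamma|\le2\tau R,\qquad\dist_{K}(\gamma_{\tau})\le(1+2\tau)\dist_{K}(\gamma)\qquad\text{on }[0,\delta].
\end{equation}
We claim that
\begin{equation}\label{gain}
\rho(\gamma_{\tau})\ge\rho(\gamma)+\beta\,\mathbf{1}_{E}\qquad\text{on }[\tau,\delta-\tau].
\end{equation}
For $t\notin E$, this is point iii) of Lemma \ref{spread} with $x=z=\gamma(t)$. For $t\in E_{i}$ we take instead $x=\gamma(t)$ and $z=\gamma(a_{i})$. Then $|x-z|<\tau\sqrt{\beta}$, so $\rho(\gamma_{\tau}(t))>r-\beta$, while $\rho(\gamma(t))<r$. By the choice of $\beta$, these two strict inequalities force $\rho(\gamma_{\tau}(t))\ge r\ge\rho(\gamma(t))+\beta$.

\medskip
\noindent\textbf{\underline{Step 3}}. (Comparison of the actions).

\noindent Note that $(1+2\tau)^{2}\le1+6\tau$. On $[\tau,\delta-\tau]$, we deduce from (\ref{split}), (\ref{close}) and (\ref{gain}) that
\[
|\nabla f|^{2}(\gamma_{\tau})+\beta\,\mathbf{1}_{E}\le|\nabla f|^{2}(\gamma)+6\tau R^{2}\le4R^{2}.
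\]
We apply $h$ to this inequality, and use point i) of Lemma \ref{spread} for the kinetic term. Almost everywhere on $[\tau,\delta-\tau]$ we obtain
\[
h\big(|\nabla f|^{2}(\gamma_{\tau})\big)+\omega\,\mathbf{1}_{E}\le h\big(|\nabla f|^{2}(\gamma)\big)+6\tau\Lambda R^{2},\qquad|\dot\gamma_{\tau}|^{2}\le|\dot\gamma|^{2}+6\tau L^{2}.
\]
On the two remaining intervals, of total length $2\tau$, the integrand of $I(\gamma)$ is nonnegative, while
\[
|\nabla f|(\gamma_{\tau})\le2R,\qquad|\dot\gamma_{\tau}|\le(1+2\tau)L+\frac{|J_{\tau}(\gamma)-\gamma|}{\tau}\le2(L+R).
\]
Integrating over $[0,\delta]$, we find
\[
I(\gamma_{\tau})-I(\gamma)\le\tau\Big(C-\frac{n\,\omega\sqrt{\beta}}{L}\Big),\qquad C:=6\delta(L^{2}+\Lambda R^{2})+8(L+R)^{2}+2h(4R^{2}).
\]
By (\ref{close}) and local minimality, the left hand side is nonnegative for small $\tau$. Hence $n\le CL/(\omega\sqrt{\beta})$. So each of the $m$ sets $U_{r}$ has at most $1+CL/(\omega\sqrt{\beta})$ components. By Step 1, every nondegenerate shock is an endpoint of one of these finitely many intervals, and we conclude that
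\begin{equation}\label{count}
\#NDS(\gamma)\le2m\Big(1+\frac{CL}{\omega\sqrt{\beta}}\Big).
\end{equation}
The right hand side depends only on $K$, $h$, $\delta$, $R$ and $L$. In view of (\ref{RL}), this proves i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Since $K$ is balanced, $S(\gamma)=NDS(\gamma)$. Theorem \ref{main} then gives i), and shows in ii) that $\gamma\in C^{1,1}([s,t])$.

As in \cite{Col}, we now vary the curve inside its cell. Let $\varphi\in C^{\infty}_{c}((s,t);\mathbb{R}^{d})$ take values parallel to $B_{H}$. Since $V_{H}$ is relatively open in $B_{H}$, for small $|\epsilon|$ the curve $\gamma+\epsilon\varphi$ maps $(s,t)$ into $V_{H}$, where the potential is $h(|x-\bar\eta|^{2})$. Differentiating the action at $\epsilon=0$, we see that
\[
\ddot\gamma-h'(|\gamma-\bar\eta|^{2})\,(\gamma-\bar\eta)
\]
is orthogonal to $B_{H}$ a.e.\ in $(s,t)$. The vectors $\ddot\gamma$ and $\gamma-p_{H}$ are parallel to $B_{H}$. The vector $p_{H}-\bar\eta$ is orthogonal to $B_{H}$, because $\bar\eta\in\conv(H)\subseteq A_{H}$. Taking the components parallel to $B_{H}$ gives (\ref{ode}) almost everywhere. The right hand side of (\ref{ode}) is a smooth function of $\gamma$, so by induction $\gamma\in C^{k}([s,t])$ for every $k$, and (\ref{ode}) holds at every point.
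\end{proof}

\begin{oss}
Each family of competitors used above converges uniformly to $\gamma$, and the upper limit of its kinetic energies is at most $\int_{0}^{\delta}|\dot\gamma|^{2}$. It therefore converges strongly in $H^{1}$, and the results hold for local minimizers in the $H^{1}$ topology as well. As noted in \cite{Col}, the regularity statements also extend to locally finite sets $K$, such as the one arising in the periodic gravitational model. Indeed, $\opt$ involves only finitely many points of $K$ on a bounded neighborhood of $\gamma([0,\delta])$.
\end{oss}

\end{document}
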